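\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{An elementary approach to frozen planet orbits in helium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cieliebak, Frauenfelder and Volkov proved that the collinear helium atom
has a symmetric frozen planet orbit of every negative energy. We give a
short self-contained proof. Like Zhao's proof it proceeds by shooting.
It rests on two convexity properties and one virial inequality, and it
needs neither a regularization of collisions nor an analysis of limiting
problems.
\end{abstract}

\section{Introduction}

A {\em frozen planet orbit} is a periodic motion of the classical helium
atom in which the two electrons stay on one ray issuing from the nucleus.
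The inner one bounces off the nucleus again and again, and its repulsion
keeps the outer one hovering nearly at rest. Wintgen, Richter and Tanner
found such a motion numerically in their semiclassical study of
helium~\cite{WRT}. We give a short proof of the existence theorem of
Cieliebak, Frauenfelder and Volkov~\cite[Corollary~C and Theorem~6.1]{CFV}
(see Theorem~\ref{thm:existence}):
\smallskip

\textbf{Theorem\,A: }
Each negative number is the energy of a symmetric simple frozen planet
orbit.
\smallskip

{\bf Earlier proofs. }
In~\cite{CFV} the orbit is a critical point of a nonlocally regularized
action functional. It is detected by a mod $2$ Euler number, whose
computation involves Fredholm theory, two homotopies and the compactness
theorem of~\cite{F}. The results of~\cite{CFV} on the functionals
themselves are neither used nor reproved here. Baranzini, Canneori and
Terracini~\cite{BCT} treat a large class of potentials by smoothing the
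singularities, applying the mountain pass lemma and passing to the limit.

The closest earlier work is that of Zhao~\cite{Z}, and the idea of
proving Theorem\,A by shooting is his. Shooting had been applied before
to Langmuir's orbit in~\cite{CFS}. The convexity properties used below
also occur in~\cite[Section~3.1]{BCT}, as does a proof by homogeneity
that the energy is negative. Our virial inequality comes from the
classical Lagrange--Jacobi identity, and the final reflection and
rescaling are as in~\cite{CFV,F}. We know~\cite{Z} through its abstract
and its description in later work, so we make no line-by-line comparison
with it and claim no priority for any single estimate.
\smallskip

{\bf Shooting without fixing the energy. }
One releases both electrons from rest and asks that the velocity $v$ of
the outer one vanish when the inner one reaches the nucleus. There are
two difficulties. First, the rest positions of a given negative energy
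form a noncompact curve, which runs into the triple collision at one end
and to infinity at the other, and one has to find a change of sign of
$v$ along it. Second, $v$ is evaluated at a singularity of the flow, so
its continuity needs an argument.

We remove the first difficulty by starting the inner electron at $1$ and
the outer one at $a>1$, {\em allowing the energy to be positive}. For
positive energy, as at $a=5/4$, the virial inequality gives $v>0$ at
once. At $a=4$ the outer electron is pulled inwards all the time, so
$v<0$. At a zero of $v$ the same inequality shows that the energy is
negative and that the orbit is of class $H^1$.

We remove the second difficulty by stopping just before the collision.
From distance $\varepsilon$ the inner electron reaches the nucleus within
time $\sqrt\varepsilon$, and meanwhile the outer one feels a bounded
force. So the flow never has to be regularized.
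\smallskip

{\bf Counting. }
The argument also locates all symmetric simple orbits (see
Corollary~\ref{cor:count}):
\smallskip

\textbf{Corollary\,B: }
The symmetric simple frozen planet orbits of a given negative energy
correspond bijectively to the zeroes of $v$. These form a compact subset
of $(5/4,4)$, and $-v$ has degree $1$ on this interval.
\smallskip

An algebraic count equal to $1$ was obtained variationally in~\cite{CFV2}
and by shooting in~\cite{Z}. We do not address the actual number of
orbits:
\smallskip

\textbf{Question: }
Does $v$ have only one zero?

\section{Release from rest}\label{sec:rest}

In this section we follow the electrons from rest up to the first
collision. Their positions $q=(q_1,q_2)$ lie in
$\Omega:=\{q_1>q_2>0\}$ and satisfy
\begin{equation}\label{eq:helium}
  \ddot q_1=-\frac{2}{q_1^2}+\frac{1}{d^2},\qquad
  \ddot q_2=-\frac{2}{q_2^2}-\frac{1}{d^2},\qquad
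  \text{where } d:=q_1-q_2.
\end{equation}
The conserved energy is $\frac12|\dot q|^2+V(q)$ with
$V(q):=\frac1d-\frac2{q_1}-\frac2{q_2}$. Besides local existence and
uniqueness we use two textbook facts about a smooth vector field on an
open subset of $\R^n$: a maximal solution with finite lifetime leaves
every compact subset, and the flow is continuous with open domain.

For $a>1$ let $q=q^a:[0,t_a)\to\Omega$ be the maximal forward solution
of~\eqref{eq:helium} with
$$
  q(0)=(a,1),\qquad \dot q(0)=(0,0).
$$
Its energy is
$$
  h(a):=\frac1{a-1}-\frac2a-2.
$$
We have $\ddot q_2<0$ and $\ddot d=2/q_2^2-2/q_1^2+2/d^2>0$. As the
initial velocities vanish, $q_2$ decreases and $d$ increases. Thus
\begin{equation}\label{eq:monotone}
  \dot q_2\le0,\qquad q_2\le1,\qquad q_1>d\ge a-1,
\end{equation}
and inserting this into~\eqref{eq:helium} gives
\begin{equation}\label{eq:force}
  \ddot q_2\le-2,\qquad |\ddot q_1|\le C_a:=\frac{2}{(a-1)^2}.
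\end{equation}

\subsection{The velocity at the collision}

\begin{lemma}\label{lem:collision}
The time $t_a$ is finite, and $q_1,\dot q_1,q_2$ extend continuously to
$[0,t_a]$ with $q_1(t_a)>q_2(t_a)=0$. Moreover, the function
$$
  v:(1,\infty)\to\R,\qquad v(a):=\dot q_1^a(t_a)
$$
is continuous.
\end{lemma}

{\bf Proof: }
For $0\le t<s<t_a$ the bounds $\dot q_2\le0$ and $\ddot q_2\le-2$ give
$0<q_2(s)\le q_2(t)-(s-t)^2$. Hence
\begin{equation}\label{eq:time}
  t_a-t\le\sqrt{q_2(t)}\qquad\text{for all }t\in[0,t_a),
\end{equation}
and in particular $t_a\le1$. The extensions exist because $\ddot q_1$ is
bounded and $q_2$ is monotone, and $d(t_a)\ge a-1>0$. If $q_2(t_a)$ were
positive, then $\ddot q_2$ would be bounded too. So $(q,\dot q)$ would
stay in a compact subset of $\Omega\times\R^2$, contradicting maximality.

For continuity, fix $a>1$ and $t\in[0,t_a)$. For $b$ near $a$ we have
$t<t_b$, and \eqref{eq:force} and~\eqref{eq:time}, applied to both
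solutions, yield
$$
  |v(b)-v(a)|\le C_b\sqrt{q_2^b(t)}+|\dot q_1^b(t)-\dot q_1^a(t)|
  +C_a\sqrt{q_2^a(t)}.
$$
Continuity of the flow at time $t$ now gives
$\limsup_{b\to a}|v(b)-v(a)|\le2C_a\sqrt{q_2^a(t)}$, and this bound tends
to $0$ as $t\to t_a$.
\hfill$\square$

\subsection{The virial inequality}

\begin{lemma}\label{lem:virial}
For each $a>1$ the solution $q=q^a$ satisfies
$$
  h(a)\,t_a+\frac12\int_0^{t_a}|\dot q|^2dt\;\le\;q_1(t_a)\,v(a).
$$
\end{lemma}

{\bf Proof: }
By~\eqref{eq:helium} we have $q_1\ddot q_1+q_2\ddot q_2=V(q)$, hence
$$
  \frac{d}{dt}\bigl(q_1\dot q_1+q_2\dot q_2\bigr)
  =|\dot q|^2+V(q)=h(a)+\frac12|\dot q|^2.
$$
Integrate from $0$ to $t<t_a$, discard the term
$q_2(t)\dot q_2(t)\le0$, and let $t\to t_a$.
\hfill$\square$

\begin{cor}\label{cor:signs}
We have $v(a)>0$ for $1<a\le5/4$, and $v(a)<0$ for $a\ge4$.
\end{cor}

{\bf Proof: }
If $a\le5/4$, then $h(a)>4-2-2=0$, so $v(a)>0$ by
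Lemma~\ref{lem:virial}. If $a\ge4$, then $q_2\le1\le d/3$
by~\eqref{eq:monotone}, so $q_1^2\le(4d/3)^2<2d^2$. This means that
$\ddot q_1<0$ throughout, and therefore $v(a)<\dot q_1(0)=0$.
\hfill$\square$

\section{Symmetric frozen planet orbits}\label{sec:existence}

In this section we close up one of the solutions $q^a$ to a periodic
orbit. Following~\cite[Section~6]{CFV}, we call a loop
$q\in H^1(\R/T\Z,\R^2)$ a {\em simple frozen planet orbit} of period
$T>0$ if
\begin{enumerate}
\item[(i)] $q_1>q_2\ge0$ everywhere;
\item[(ii)] $q_2$ vanishes at $t=0$ and nowhere else;
\item[(iii)] on $(0,T)$ the loop is a smooth solution
  of~\eqref{eq:helium};
\item[(iv)] both functions $E_i:=\frac12\dot q_i^2-2/q_i$ have continuous
  extensions to $\R/T\Z$;
\item[(v)] $q_1$ is of class $C^2$ on $\R/T\Z$, and so obeys its equation
  in~\eqref{eq:helium} also at $t=0$.
\end{enumerate}
Conditions (i)--(iv) are those listed in~\cite{CFV}. We add (v) to make
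explicit that the outer electron receives no kick at the collision. The
{\em energy} of the orbit is the constant $E_1+E_2+1/d$. The orbit is
{\em symmetric} if $q(T-t)=q(t)$ for all $t$. In that case
\begin{equation}\label{eq:brake}
  \dot q_1(0)=0,\qquad \dot q_1(T/2)=\dot q_2(T/2)=0.
\end{equation}

\begin{thm}\label{thm:existence}
Let $E<0$. Then some symmetric simple frozen planet orbit has energy $E$.
\end{thm}

{\bf Proof: }
By Lemma~\ref{lem:collision}, Corollary~\ref{cor:signs} and the
intermediate value theorem, there is an $a\in(5/4,4)$ with $v(a)=0$.
Since $q^a$ is not constant, Lemma~\ref{lem:virial} gives
$$
  0<\frac12\int_0^{t_a}|\dot q^a|^2dt\le-h(a)\,t_a.
$$
Thus $h(a)<0$ and $q^a\in H^1([0,t_a],\R^2)$.
\smallskip

{\bf Reflection. }
Set $T:=2t_a$ and
$$
  q(t):=q^a\bigl(|t-t_a|\bigr),\qquad t\in[0,T].
$$
This is a symmetric $H^1$-loop. It satisfies (i) and (ii) by
Lemma~\ref{lem:collision}. It satisfies (iii), with energy $h(a)$,
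because~\eqref{eq:helium} is invariant under time reversal and
$\dot q^a(0)=0$. At $0\in\R/T\Z$ the one-sided limits of $\dot q_1$ are
$\pm v(a)=0$, and those of $\ddot q_1=-2/q_1^2+1/d^2$ exist and agree
by~(i). This proves (v). In particular $E_1$ is continuous on $\R/T\Z$,
so $E_2=h(a)-E_1-1/d$ extends continuously as well, which is (iv).
\smallskip

{\bf Rescaling. }
For $\lambda>0$ the loop $t\mapsto\lambda\,q(\lambda^{-3/2}t)$, of period
$\lambda^{3/2}T$, is again symmetric and satisfies (i)--(v). Indeed, both
sides of the equations of motion get multiplied by $\lambda^{-2}$, and
each of $E_1,E_2,1/d$ by $\lambda^{-1}$. For $\lambda:=h(a)/E>0$ its
energy is $E$.
\hfill$\square$

\begin{cor}\label{cor:count}
For each $E<0$ the map $q\mapsto a:=q_1(T/2)/q_2(T/2)$ is a bijection
from the symmetric simple frozen planet orbits of energy $E$ onto the
compact set $v^{-1}(0)\subset(5/4,4)$. The Brouwer degree of $-v$ on
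$(5/4,4)$ with respect to $0$ equals $1$.
\end{cor}

{\bf Proof: }
The preceding proof turns each zero $a$ of $v$ into an orbit of energy
$E$ with ratio $a$. Conversely, take any symmetric simple orbit and
rescale it so that $q_2(T/2)=1$, which does not change $a$. Then
\eqref{eq:brake}, (ii) and uniqueness of solutions give
$q(T/2+t)=q^a(t)$ for $0\le t\le T/2$, as well as $t_a=T/2$ and $v(a)=0$.
So the orbit is a rescaling of the loop built from $a$, and the scale is
fixed by $E$. The remaining assertions follow from continuity of $v$ and
Corollary~\ref{cor:signs}.
\hfill$\square$

\end{document}
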